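# A short proof that the hard-core free energy on an amenable group can be approximated efficiently

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briceño proved that, below the tree uniqueness threshold, the hard-core free energy over a finitely generated amenable group with exponential-time word problem has a randomized polynomial-time approximation scheme. His scheme is deterministic under an additional orderability hypothesis. We give a short proof from first principles, including the required decay of correlations. Our algorithm is always deterministic, so orderability is not needed. We also show that the hypothesis on the word problem is necessary.

## 1. Introduction

### Setting

Fix a finitely generated amenable group $G$, a finite symmetric generating set $S\ni 1$, an integer $\Delta\ge2$ and a number $\lambda_0>0$. Implied constants may depend on these data. Put
$$d=\Delta-1,\qquad \lambda_c=\frac{d^d}{(d-1)^{d+1}}.$$
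For $\Delta=2$ this means $\lambda_c=\infty$, and that case also covers smaller degree bounds.

A *model* consists of:

- a simple graph $\Gamma=(V,E)$ of maximum degree at most $\Delta$, on which $G$ acts freely by automorphisms with $n<\infty$ vertex orbits;
- a $G$-invariant activity $\lambda:V\to(0,\lambda_0]$.

We use the input format of [1, §8.2]. The input gives a set $D$ of $n$ orbit representatives, the activities on $D$, and a list of triples $(a,s,b)\in D\times S\times D$. The neighbours of $ga$ are the vertices $gsb$ with $(a,s,b)$ in the list. The list thus orders the neighbours of each vertex in a $G$-invariant way.

For finite $U\subseteq V$ let
$$Z(U)=\sum_{I\subseteq U\text{ independent}}\ \prod_{v\in I}\lambda(v).$$
The *hard-core distribution* on $U$ gives each $I$ a probability proportional to its term in this sum.

Let $(F_j)$ be a Følner sequence: the $F_j\subseteq G$ are finite and nonempty, and $|F_jg\setminus F_j|=o(|F_j|)$ for each $g\in G$. The *free energy* is
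$$f=\lim_{j\to\infty}\frac{\log Z(F_jD)}{|F_jD|}.\tag{1}$$
We do not assume that this limit exists. For $\lambda_0<\lambda_c$ its existence comes out of the main proof. Proposition 4 shows that for all activities it exists and equals the infimum used as the definition in [1].

An *additive FPTAS* is a deterministic algorithm that computes $f$ to within a given $\varepsilon\in(0,\frac12]$ in time polynomial in $n$ and $1/\varepsilon$. An *additive FPRAS* is a randomized algorithm that does so with probability at least $3/4$. As in [1], arithmetic operations and standard functions have unit cost, but we also check the bit complexity. *Exponential time* means time $e^{O(|w|)}$ on a word $w$ over $S$.

### Previous results

For finite graphs, Weitz [12] gave an FPTAS below $\lambda_c$, and Sly and Sun [11] proved hardness above it. Gamarnik and Katz [7] treated the integer lattices, using the lexicographic order. The best result I know for general groups is the following.

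**Theorem** (Briceño [1, Theorem 8.5 and Corollary 8.8]). *Suppose that the word problem of $G$ is solvable in exponential time. If $\lambda_0<\lambda_c$, there is an additive FPRAS. If moreover $G$ has a finite-index subgroup with an invariant total order whose past $\{g:g\prec1\}$ is decidable in exponential time, there is an additive FPTAS. If $\lambda_0>\lambda_c$, there is no additive FPRAS unless $\mathrm{NP}=\mathrm{RP}$.*

The proof of the algorithmic statements quotes Weitz's strong spatial mixing theorem and Lindenstrauss's pointwise ergodic theorem. It passes through infinite-volume Gibbs measures, trees of self-avoiding walks, a Shannon–McMillan–Breiman theorem, invariant random orders, a Kieffer–Pinsker formula and Monte Carlo sampling.

I know of no other published proof. Later work extends the random-order formula to sofic groups [2], proves computability of pressure for strongly irreducible shifts of finite type [8], and proves analyticity of the free energy up to the connective-constant threshold [4].

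### What is new

**Theorem 1.**

**(a)** *If $\lambda_0<\lambda_c$ and the word problem of $G$ is solvable in exponential time, then there is an additive FPTAS, with running time $n\,\varepsilon^{-O(1)}$.*

**(b)** *If $\lambda_0>\lambda_c$, there is no additive FPRAS unless $\mathrm{NP}=\mathrm{RP}$.*

Part (a) contains both algorithmic statements of Briceño's theorem and removes the orderability hypothesis. For example, it gives a deterministic algorithm for the lamplighter group $(\mathbb Z/2)\wr\mathbb Z$. Every finite-index subgroup of this group has torsion, so none is orderable. Proposition 5 adds a converse: an additive FPTAS forces an exponential-time word problem.

The proof of (a) uses only the inequalities of Jensen, Cauchy–Schwarz and AM–GM, and the mean value theorem. Part (b) is not new. As in [1], it follows at once from the theorem of Sly and Sun, which is essentially its case $G=\{1\}$.

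The simplification comes from changing how $\log Z(U)$ is telescoped. In [1, 7] the vertices are deleted one at a time, and doing this invariantly requires an order on $G$. We instead lower all activities together, which respects every symmetry. The increments are then controlled by sums of occupation probabilities, and all probabilities live on finite sets.

The ingredients have known sources. Recovering a free energy from densities is classical thermodynamic integration; see [6] for interpolation on graph sequences. Recursion (2) and the decay of correlations are due to Weitz [12]. The change of variable in Lemma 2 comes from [9, 10]. The AM–GM estimate (4) appears in Chen and Jiang's work on spectral independence [3, §3.1]. All of these steps are proved in full below.

## 2. Two lemmas on finite sets

### Occupation probabilities are local

For finite $U$ and $v\in U$, let $p(U,v)$ be the probability that $v\in I$ under the hard-core distribution on $U$. Put
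$$R(U,v)=\frac{Z(U)}{Z(U\setminus\{v\})}-1,\qquad\text{so that}\qquad p=\frac{R}{1+R}.$$

Let $u_1,\dots,u_r$ be the neighbours of $v$ in $U$, in order, and let $U_i=U\setminus\{v,u_1,\dots,u_{i-1}\}$ for $1\le i\le r+1$. Splitting according to whether $v\in I$ gives $Z(U)=Z(U_1)+\lambda(v)Z(U_{r+1})$. Hence
$$R(U,v)=\lambda(v)\frac{Z(U_{r+1})}{Z(U_1)}=\lambda(v)\prod_{i=1}^r\frac1{1+R(U_i,u_i)}.\tag{2}$$

Truncate this recursion at depth $\ell$:
$$R_0(U,v)=0,\qquad R_\ell(U,v)=\lambda(v)\prod_{i=1}^r\frac1{1+R_{\ell-1}(U_i,u_i)},\qquad p_\ell=\frac{R_\ell}{1+R_\ell}.\tag{3}$$
Definition (3) also makes sense for infinite $U$. By induction, $p_\ell(U,v)$ depends on $U$ only through its intersection with the ball of radius $\ell$ about $v$ in $\Gamma$.

**Lemma 2.** *Suppose that $\theta:=\lambda_0/\lambda_c<1$, and put $\kappa=\sqrt{(\lambda_0+\theta)/(\lambda_0+1)}<1$. For all finite $U$, all $v\in U$ and all $\ell\ge1$,*
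$$|p(U,v)-p_\ell(U,v)|\le\Delta\sqrt{\lambda_0}\,\kappa^{\ell-1}.$$

*Proof.* Substitute $R=\sinh^2y$ with $y\ge0$, so that $1+R=\cosh^2y$ and $p=\tanh^2y$. Both (2) and (3) become
$$\sinh y=\frac{\sqrt{\lambda(v)}}{\cosh y_1\cdots\cosh y_r}.$$
This defines $y$ as a smooth function of $(y_1,\dots,y_r)\in[0,\infty)^r$, with
$$\frac{\partial y}{\partial y_i}=-\tanh y\,\tanh y_i.$$
In particular $\|\nabla y\|_1\le\Delta$.

We claim that $\|\nabla y\|_1\le\kappa$ when $r\le d$. By adding variables $y_i=0$ we may assume $r=d$. Put $x_i=\tanh^2y_i$ and $\sigma=\sum_i x_i$. Then $R=\sinh^2y=\lambda(v)\prod_i(1-x_i)\le\lambda_0$, and
$$(d\sigma-1)R\le\lambda_0\frac{(d-1)^{d+1}}{d^d}=\theta.\tag{4}$$
Indeed, (4) is trivial if $d\sigma\le1$. Otherwise it is AM–GM for the $d+1$ positive numbers
$$d\sigma-1,\quad d(1-x_1),\quad\dots,\quad d(1-x_d),$$
whose mean is $(d^2-1)/(d+1)=d-1$. By Cauchy–Schwarz, (4) and $R\le\lambda_0$,
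$$\|\nabla y\|_1^2=\frac{R}{1+R}\Big(\sum_i\sqrt{x_i}\Big)^2\le\frac{d\sigma R}{1+R}\le\frac{R+\theta}{R+1}\le\kappa^2 .$$
This proves the claim.

Let $e_\ell$ be the supremum of the error
$$\big|\operatorname{arsinh}\sqrt{R(U,v)}-\operatorname{arsinh}\sqrt{R_\ell(U,v)}\big|$$
over all pairs $(U,v)$ in which $U$ is finite and $v$ has at most $d$ neighbours in $U$. Then $e_0\le\operatorname{arsinh}\sqrt{\lambda_0}\le\sqrt{\lambda_0}$.

Every pair $(U_i,u_i)$ in (2) is of this kind, because the neighbour $v$ of $u_i$ has been deleted. The mean value theorem therefore gives $e_\ell\le\kappa e_{\ell-1}$. For an arbitrary pair $(U,v)$ it bounds the error by $\Delta e_{\ell-1}\le\Delta\sqrt{\lambda_0}\,\kappa^{\ell-1}$.

Finally, $\tanh^2$ is $1$-Lipschitz on $[0,\infty)$: its derivative is $2\sinh y/\cosh^3y$, and $2\sinh y\le1+\sinh^2y=\cosh^2y$. ∎

### Occupation probabilities determine $\log Z$

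Fix an integer $m\ge1$ and put $h=\log(1+1/m)\le1/m$. A superscript $(k)$ means that the activity $\lambda$ is replaced by $e^{-kh}\lambda$.

**Lemma 3.** *For every finite $U$,*
$$0\le\log Z(U)-h\sum_{k=1}^{m^2}\sum_{v\in U}p^{(k)}(U,v)\le\frac{1+\lambda_0}{m}\,|U|.$$

*Proof.* Write $Z_k=Z^{(k)}(U)$, let $\mathbb E_k$ be expectation under the corresponding hard-core distribution, and put
$$N_k=\mathbb E_k|I|=\sum_{v\in U}p^{(k)}(U,v).$$
We have $Z_{k-1}/Z_k=\mathbb E_k\,e^{h|I|}$ and $Z_k/Z_{k-1}=\mathbb E_{k-1}\,e^{-h|I|}$. Jensen's inequality, applied to each, gives
$$hN_k\le\log Z_{k-1}-\log Z_k\le hN_{k-1}.$$
Summing over $1\le k\le K:=m^2$, we obtain
$$0\le\log Z_0-\log Z_K-h\sum_{k=1}^KN_k\le h(N_0-N_K)\le\frac{|U|}{m}.$$
Since $e^{Kh}=(1+1/m)^{m^2}\ge m$, we have $1\le Z_K\le(1+\lambda_0/m)^{|U|}$. Thus $0\le\log Z_K\le\lambda_0|U|/m$, and the lemma follows. ∎

## 3. Proof of Theorem 1

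### Part (a)

**The algorithm.** Let $m=\lceil2(1+\lambda_0)/\varepsilon\rceil$. Let $\ell\ge1$ be the least integer with $m\Delta\sqrt{\lambda_0}\,\kappa^{\ell-1}\le\varepsilon/2$, so that $\ell=O(\log(1/\varepsilon))$. Define
$$A(U,v)=h\sum_{k=1}^{m^2}p^{(k)}_\ell(U,v)\in[0,m].$$
Using (3), compute and output
$$\hat f=\frac1n\sum_{a\in D}A(V,a).$$

**Correctness.** Each activity $e^{-kh}\lambda$ is at most $\lambda_0$, so Lemma 2 applies to it. Since $hm^2\le m$, Lemmas 2 and 3 give
$$\Big|\log Z(U)-\sum_{v\in U}A(U,v)\Big|\le\varepsilon|U|\qquad\text{for every finite }U\subseteq V.\tag{5}$$

Take $U=F_jD$, which has $n|F_j|$ vertices. By the Følner property, all but $o(|F_j|)$ elements $g\in F_j$ satisfy $gS^\ell\subseteq F_j$. For such $g$ and any $a\in D$, the ball of radius $\ell$ about $ga$ lies in $gS^\ell D\subseteq U$. Locality and $G$-invariance then give
$$A(U,ga)=A(V,ga)=A(V,a).$$
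As $A$ is bounded, the average of $A(U,v)$ over $v\in U$ tends to $\hat f$ as $j\to\infty$. By (5),
$$\limsup_{j\to\infty}\left|\frac{\log Z(F_jD)}{|F_jD|}-\hat f\right|\le\varepsilon.$$
This holds for every $\varepsilon$, and $\hat f$ does not depend on $(F_j)$. Hence the limit (1) exists, is independent of $(F_j)$, and satisfies $|f-\hat f|\le\varepsilon$.

**Running time.** We run recursion (3) $nm^2$ times, and each run makes at most $2\Delta^\ell$ calls. Name each vertex that occurs as $wb$, where $b\in D$ and $w$ is a word of length at most $\ell$. In each call, the current set is $V$ minus a list of at most $\Delta\ell$ deleted vertices.

To carry out a call, we read the neighbours of the current vertex from the input and compare them with this list. Since the action is free, $wb=w'b'$ if and only if $b=b'$ and $w^{-1}w'=1$ in $G$. This is an instance of the word problem of length at most $2\ell$, so it takes time $e^{O(\ell)}$. The total time is
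$$nm^2e^{O(\ell)}=n\,\varepsilon^{-O(1)}.\qquad∎$$

*Bit complexity.* For rational activities, the algorithm also runs on a Turing machine in time polynomial in the input length and $1/\varepsilon$. The factors $e^{-kh}=(m/(m+1))^k$ are rationals of polynomial length. Each $p_\ell^{(k)}(V,a)$ is given by an arithmetic formula of polynomial size in these and the activities, so it can be computed exactly. Only the final factor $h$ needs rounding, and we allow for this by halving $\varepsilon$.

### Part (b)

Sly and Sun [11] proved the following. *If $\Delta\ge3$ and $\lambda>\lambda_c$, then unless $\mathrm{NP}=\mathrm{RP}$ there is no fully polynomial randomized scheme approximating, to relative error $\varepsilon$, the partition function of finite $\Delta$-regular graphs at constant activity $\lambda$.*

Fix $\lambda\in(\lambda_c,\lambda_0]$. Given such a graph on a set $D$ of $n$ vertices, let $\Gamma$ consist of disjoint copies of it indexed by $G$. Then $Z(FD)=Z(D)^{|F|}$ for every finite $F\subseteq G$, so $f=\frac1n\log Z(D)$. An estimate of $f$ to within $\varepsilon/n$ gives $Z(D)$ to within a factor $e^{\pm\varepsilon}$. An additive FPRAS would therefore imply $\mathrm{NP}=\mathrm{RP}$. ∎

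## 4. Two complements

Neither result in this section is used above. The first is known [1, §3]. We reprove it so that matching the two definitions of $f$ does not rely on [1].

**Proposition 4.** *For all activities, the limit (1) exists and equals $\inf_F\log Z(FD)/|FD|$, where $F$ ranges over the finite nonempty subsets of $G$.*

*Proof.* We use Shearer's inequality [5] for the Shannon entropy $H$. It states that if each coordinate of a finite random vector $X$ belongs to at least $t$ of the sets $W_1,\dots,W_q$, then $tH(X)\le\sum_iH(X|_{W_i})$.

Fix $F$, and let $I$ have the hard-core distribution on $F_jD$. For finite $W\subseteq V$ put
$$\psi(W)=H(I\cap W)+\mathbb E\sum_{v\in I\cap W}\log\lambda(v).$$
Jensen's inequality gives $\psi(W)\le\log Z(W)$, with equality for $W=F_jD$.

The sets $gFD$ with $g\in F_jF^{-1}$ cover each vertex of $F_jD$ exactly $|F|$ times. Shearer's inequality and $G$-invariance therefore give
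$$|F|\log Z(F_jD)\le\sum_{g\in F_jF^{-1}}\psi(gFD)\le|F_jF^{-1}|\log Z(FD).$$
Since $|F_jF^{-1}|/|F_j|\to1$, the upper limit of the sequence in (1) is at most the infimum. Each term of that sequence is at least the infimum. ∎

The second result shows that the hypothesis on the word problem cannot be weakened.

**Proposition 5.** *Let $\lambda_0<\lambda_c$. On a Turing machine, with rational activities, an additive FPTAS exists if and only if the word problem of $G$ is solvable in exponential time.*

*Proof.* Sufficiency was proved in Section 3. For necessity, fix a constant rational activity $\lambda\in(0,\lambda_0]$. Given a word $w=s_1\cdots s_n$, pad it with the letter $1$ so that $n\ge4$ is even.

On $V=G\times\mathbb Z/n$, join $(g,i)$ to $(gs_i,i+1)$, and take $D=\{1\}\times\mathbb Z/n$. This is a $2$-regular model with $n$ orbits. If $w$ has finite order in $G$, its components are cycles of length $N=n\cdot\operatorname{ord}(w)$. Otherwise they are two-way infinite paths.

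Let $\alpha>0>\beta$ be the eigenvalues of the transfer matrix $\left(\begin{smallmatrix}1&\lambda\\1&0\end{smallmatrix}\right)$. Since $\alpha+\beta=1$, we have $\rho:=|\beta|/\alpha\in(0,1)$. An $N$-cycle has partition function $\alpha^N+\beta^N$, and a path on $k$ vertices has partition function $\Theta(\alpha^k)$.

If $w$ has finite order, all but $o(|F_j|)$ vertices of $F_jD$ lie on cycles contained in $F_jD$. If it has infinite order, $F_jD$ splits into $o(|F_j|)$ paths. Hence
$$f-\log\alpha=\begin{cases}N^{-1}\log(1+\rho^N)&\text{if $w$ has finite order,}\\0&\text{otherwise.}\end{cases}$$

This equals $\delta:=n^{-1}\log(1+\rho^n)$ if $w=1$ in $G$, and is at most $\delta/2$ if not. Since $\delta\ge\rho^n/(2n)$, we can decide whether $w=1$ by computing $f$, $\log\alpha$ and $\delta$ to within $\rho^n/(100n)$. With an additive FPTAS this takes time $e^{O(n)}$. ∎
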